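\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ort}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cs}{C_{\mathrm{Strat}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Stratonovich thin-film equations under weak slippage]{Stochastic thin-film equations under weak slippage with Stratonovich noise: weighted energy estimates, finite speed of propagation, and failure of the energy estimate}
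\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 76A20, 35K65, 35R35}

\begin{abstract}
We study stochastic thin-film equations with mobility exponent $n\in(2,3)$ in which the Stratonovich correction is enlarged by a parameter $S\ge0$. Gr\"un and Klein obtained surface-tension energy estimates and finite speed of propagation for $S$ above a positive threshold. We remove the threshold. For every $S\ge0$, the positive solutions of the equation with singular interface potential satisfy an energy estimate with weight $u^\theta$, for all small $\theta>0$, which is uniform in the strength of the potential and in the minimum of the initial data. Their limits have finite speed of propagation. The weight cannot be dropped: for $S=0$ and every nontrivial noise of the class considered, there is a Lipschitz initial datum for which the unweighted energy estimate fails.
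\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $n\in(2,3)$ and $S\ge0$, we consider on the circle $\ort=\R/L\Z$ the equations
\begin{equation}\label{eq:stfe}
du=-(u^nu_{xxx})_x\,dt+(\Cs+S)(u^{n-2}u_x)_x\,dt+\sum_{\ell\in\Z}(\psi_\ell u^{n/2})_x\,d\beta_\ell .
\end{equation}
The value $S=0$ gives the stochastic thin-film equation with Stratonovich noise, and $S=\Cs$ gives backward It\^o noise. Positive approximations are obtained by adding an interface potential $F(u)=c_Fu^{-p}$:
\begin{equation}\label{eq:pot}
du=-\big(u^n(u_{xx}-F'(u))_x\big)_x\,dt+(\Cs+S)(u^{n-2}u_x)_x\,dt+\sum_{\ell\in\Z}(\psi_\ell u^{n/2})_x\,d\beta_\ell .
\end{equation}
Gr\"un and Klein \cite[Theorem 3.2]{GK1} construct positive martingale solutions of \eqref{eq:pot} for $p>n$ and for $S$ above a positive threshold, which diverges as $n\to3$. Under such a condition, the energy $\int\frac12u_x^2+F(u)$ and its dissipation can be estimated without any lower bound on the initial data. This leads to solutions of \eqref{eq:stfe} with compactly supported data \cite{GK2} and to finite speed of propagation \cite{GK3}. The Stratonovich equation itself is not covered for any $n\in(2,3)$.

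One would like to have the same estimate for all $S\ge0$. We show that this statement is false, and that it becomes true after an arbitrarily small modification.
\begin{itemize}
\item For all $S\ge0$ and $p\ge2$, equation \eqref{eq:pot} has a unique global positive solution. The weighted energy $\int u^\theta u_x^2$ and its dissipation are of order at most $1/\theta$ for small $\theta>0$, uniformly as $c_F$ and $\min u_0$ tend to zero (Theorem~\ref{thm:pos}).
\item For all $S\ge0$, the resulting solutions of \eqref{eq:stfe} have finite speed of propagation (Theorem~\ref{thm:lim}).
\item For $S=0$, the uniform estimate fails at $\theta=0$ (Theorem~\ref{thm:fail}).
\end{itemize}

Stochastic thin-film equations originate in \cite{DMS,GMR}. Existence for $n=2$ was studied in \cite{FG18,GG,GK0}. For Stratonovich noise and almost everywhere positive data, energy estimates were obtained in \cite{DGGG} for $n\in[\frac83,4)$ and in \cite{Sau} for $n\in(2,3)$. They depend on an entropy of the data which is infinite if there is a dry region. Agresti and Sauerbrey \cite{AS} proved local well-posedness for a class containing \eqref{eq:pot}, and global well-posedness for It\^o and Stratonovich noise if $p>2$. Thus the unique solvability in Theorem~\ref{thm:pos} is only a modest extension of \cite{AS}, and the new content of that theorem is the uniform estimate. For data without full support, Dareiotis, Gess, Gnann, and Sauerbrey \cite{DGGS} constructed very weak solutions from the $\alpha$-entropy estimates of \cite{BBD,BP} alone. They ask whether these estimates suffice to control the speed of propagation. Utley \cite{Ut} records this question as open for $n\ge2$ even without noise, where the known proofs, such as \cite{BeFSP,HS}, use localized energy estimates. Our proof uses only the local mass and a local $\alpha$-entropy. For further literature, see \cite[Section 2.7]{GOS}.

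Several ingredients are borrowed. Weighted energies for the deterministic equation are due to Laugesen \cite{Lau}, see also \cite{CT}. Absorbing the energy produced by the noise in the dissipation of the logarithmic entropy is the idea of \cite{Sau}, and we use its analogue for $\alpha$-entropies. The interpolation between mass and $\alpha$-entropy dissipation comes from \cite{DG,DGGS}, and the iteration in probability is the filtering technique of \cite{FG15,GSU}. The counterexample rests on the fact that a spreading droplet follows the N-wave of a stochastic conservation law. We measure the distance to this N-wave by a relative entropy (cf.\ \cite{Daf}) in mass coordinates, with a test function transported by the noise as in \cite{LPS}.

The paper is organized as follows. Section~\ref{sec:prel} contains the assumptions, and Section~\ref{sec:main} the solution concept and the results. The energy-entropy estimate is derived in Section~\ref{sec:apriori}, and the limit of vanishing potential is taken in Section~\ref{sec:conv}. Section~\ref{sec:fsop} treats the speed of propagation, and Section~\ref{sec:fail} the counterexample. Three elementary lemmas are proved in the appendix.

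\medskip\noindent\textbf{Notation.} We write $\ort_T=\ort\times[0,T]$, $\overline v$ for the mean of $v$, and $s_\pm=\max\{\pm s,0\}$. The interval of radius $r$ about $x_0$ is $B_r=B_r(x_0)$. Spatial integrals are over $\ort$ unless indicated otherwise. Integrals containing derivatives of a nonnegative function $u$ are taken over $\{u>0\}$.

\section{Preliminaries}\label{sec:prel}

We make the following assumptions.
\begin{itemize}
\item[(H1)] $n\in(2,3)$ and $S\ge0$. We put $m=n/2$ and $f(u)=u^m$.
\item[(H2)] $F(u)=c_Fu^{-p}$ with $c_F>0$ and $p\ge2$.
\item[(H3)] The $\beta_\ell$ are independent Brownian motions on a stochastic basis with complete, right-continuous filtration $(\mathcal F_t)$. Moreover, $\psi_\ell=\lambda_\ell g_\ell$, where $(g_\ell)_{\ell\in\Z}$ is the orthonormal basis of sines ($\ell>0$), the constant, and cosines ($\ell<0$), with $\lambda_\ell=\lambda_{-\ell}\ge0$ and $\sum\ell^4\lambda_\ell^2<\infty$.
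\end{itemize}
By (H3), there are constants $\sigma,\sigma_1,\sigma_2\ge0$ such that
\begin{equation}\label{eq:noise}
\begin{gathered}
\sum\psi_\ell^2=\sigma^2,\qquad \sum(\psi_\ell')^2=-\sum\psi_\ell\psi_\ell''=\sigma_1^2,\qquad \sum(\psi_\ell'')^2=\sigma_2^2,\\
\sum\psi_\ell\psi_\ell'=\sum\psi_\ell'\psi_\ell''=0 .
\end{gathered}
\end{equation}
The Stratonovich constant is $\Cs=m^2\sigma^2/2$, so that
\begin{equation}\label{eq:qv}
\tfrac12\sum_\ell|(\psi_\ell u^m)_x|^2=\Cs u^{n-2}u_x^2+\tfrac12\sigma_1^2u^n .
\end{equation}
With the pressure $P=-u_{xx}+F'(u)$ and $0\le\theta\le\frac{3-n}2$, we define
\begin{gather*}
E_\theta[u]=\int\tfrac12u^\theta u_x^2+F_\theta(u),\qquad F_\theta=\tfrac p{p-\theta}u^\theta F,\qquad G_\theta(u)=u-1-\frac{u^\theta-1}\theta,\\
D[u]=u^nu_{xxx}^2+u^{n-4}u_x^6+u^{n-4}u_x^4,\\
\cD_\theta[u]=u^\theta\big(u^nP_x^2+D[u]+u^{n-2}u_{xx}^2+u^{n-2}F''(u)u_x^2\big),
\end{gather*}
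where $G_0(u)=u-1-\log u$. Note that $F_\theta'=u^\theta F'$ and $0\le G_\theta(u)\le u+1/\theta$.

The next statement is the local well-posedness theorem together with the blow-up criterion of \cite[Section 1.1]{AS}, for the parameters $(p,\kappa,s,q)=(2,0,1,2)$ of that paper.

\begin{proposition}[\cite{AS}]\label{prop:AS}
Let $u_0$ be an $\mathcal F_0$-measurable $H^1(\ort)$-valued random variable with $\min u_0>0$ almost surely. There are a stopping time $\tau_\infty>0$ and an adapted positive solution $u$ of \eqref{eq:pot} with $u(0)=u_0$ and paths in $C([0,\tau_\infty);H^1)\cap L^2_{loc}([0,\tau_\infty);H^3)$. Every positive local solution of this regularity is a restriction of $u$. Moreover,
\[
\PP\Big(\tau_\infty<\infty,\ \sup_{t<\tau_\infty}\|u(t)\|_{H^1}<\infty,\ \inf_{\ort\times[0,\tau_\infty)}u>0\Big)=0 .
\]
\end{proposition}

We apply It\^o's formula to smooth integral functionals in its usual variational form, which is obtained by mollifying the equation in space. For functionals involving $u_x$, this is done only for the solutions of Proposition~\ref{prop:AS}.

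\section{Solution concept and main results}\label{sec:main}

\begin{definition}\label{def:sol}
Let $0\le u_0\in H^1(\ort)$. A \emph{weak solution} of \eqref{eq:stfe} on $[0,T]$ consists of a stochastic basis with Brownian motions as in (H3) and an adapted process $u\ge0$, continuous on $\ort_T$, such that almost surely
\begin{itemize}
\item[i)] $u_x\in L^4(\ort_T)$, $u_{xx},u_{xxx}\in L^2_{loc}(\{u>0\})$, and
\[
\int_0^T\!\!\int u^{(3-n)/2}\big(D[u]+u^{n-2}u_{xx}^2\big)<\infty,
\]
\item[ii)] for all $\phi\in C^\infty(\ort)$ and $t\le T$,
\[
\int(u(t)-u_0)\phi=\int_0^t\!\!\int\big(u^nu_{xxx}-(\Cs+S)u^{n-2}u_x\big)\phi'-\sum_\ell\int_0^t\!\!\int\psi_\ell u^m\phi'\,dx\,d\beta_\ell .
\]
\end{itemize}
\end{definition}

\begin{theorem}[Positive solutions]\label{thm:pos}
Assume (H1)--(H3). The solution of Proposition~\ref{prop:AS} is global. There is $\theta_0=\theta_0(n,p)\in(0,\frac{3-n}2]$ such that for all $\theta\in[0,\theta_0]$, $\bar p\ge1$, and $T>0$,
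\begin{multline}\label{eq:main}
\E\bigg[\sup_{t\le T}E_\theta[u(t)]^{\bar p}+\Big(\int_0^T\!\!\int\cD_\theta[u]\Big)^{\bar p}\bigg]\\
\le C\,\E\bigg[\Big(E_\theta[u_0]+\int G_\theta(u_0)+c_F+(1+\overline{u_0})^3\Big)^{\bar p}\bigg].
\end{multline}
The constant $C$ is independent of $\theta$, $c_F$, and $u_0$.
\end{theorem}

For deterministic $0\le u_0\in H^1(\ort)$ and $\eps\in(0,1)$, let $u^\eps$ be the solution of \eqref{eq:pot} with $c_F=\eps^p$ and initial datum $u_0+\eps$. Observe that $E_0[u^\eps(0)]\le\frac12\int u_{0,x}^2+L$.

\begin{theorem}[Nonnegative solutions]\label{thm:lim}
Assume (H1)--(H3), and let $T>0$.
\begin{itemize}
\item[i)] Every sequence $\eps\to0$ has a subsequence along which $u^\eps$ converges in law in $C(\ort_T)$ to a weak solution $u$ of \eqref{eq:stfe}. For $0<\theta\le\theta_0$ and $\bar p\ge1$, with $C$ independent of $\theta$,
\begin{equation}\label{eq:limest}
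\E\bigg[\sup_{t\le T}\Big(\int u^\theta u_x^2\Big)^{\bar p}+\Big(\int_0^T\!\!\int u^\theta\big(D[u]+u^{n-2}u_{xx}^2\big)\Big)^{\bar p}\bigg]\le C\theta^{-\bar p}.
\end{equation}
\item[ii)] Every weak solution has finite speed of propagation. More precisely, there is $\gamma=\gamma(n)>0$ such that, if $u_0=0$ on $B_\rho(x_0)$ and $r<\rho\le L/2$, then
\[
\PP\big(u\not\equiv0\text{ on }B_r(x_0)\times[0,t]\big)\le Ct^\gamma\qquad\text{for }t\le T .
\]
In particular, $B_r(x_0)$ stays dry for an almost surely positive time.
\end{itemize}
\end{theorem}

\begin{theorem}[Failure of the unweighted estimate]\label{thm:fail}
Assume (H1)--(H3) with $S=0$ and $\sigma>0$. There is a nonnegative Lipschitz function $u_0$ such that for every $T>0$
\begin{equation}\label{eq:fail}
\lim_{\eps\to0}\E\bigg[E_0[u^\eps(T)]+\int_0^T\!\!\int(u^\eps)^n(P^\eps_x)^2\bigg]=\infty .
\end{equation}
Moreover, every weak solution of \eqref{eq:stfe} with this datum satisfies $\E\int_0^T\!\int D[u]=\infty$.
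\end{theorem}

Without noise, the quantity in \eqref{eq:fail} equals $E_0[u^\eps(0)]$ and is bounded.

\begin{remark}
Under the assumptions of \cite{GK1} on $p$ and on the data, the right-hand side of \eqref{eq:main} is finite for $\theta=0$. Furthermore, $\sup u^{-1}$ has all moments, because $\int|(u^{1-p/2})_x|\le C(c_F,p)E_0[u]$. Hence \eqref{eq:main} contains the integral bounds of \cite[Theorem 3.2]{GK1}, now for every $S\ge0$. We do not study the finite-element scheme of that paper.

According to \cite{GK2}, the argument for the unweighted uniform estimate works for
\[
S>S_{opt}=\Cs\,\frac{9(n-2)^2}{4(3-n)(2n-3)}
\]
as soon as positive solutions are available, and Theorem~\ref{thm:pos} provides them. We do not decide whether the unweighted estimate holds for $0<S\le S_{opt}$.
\end{remark}

\section{Analysis of the positive solutions}\label{sec:apriori}

\subsection{A Bernis inequality in the presence of the potential}
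For $F=0$, the following lemma is due to Bernis \cite{BeIneq}. What matters here is that its constant is independent of $c_F$.

\begin{lemma}\label{lem:bernis}
Let $k\in[n,\frac{n+3}2]$ and $0<u\in H^3(\ort)$. Then
\[
\int u^{k-4}u_x^6+u^{k-2}u_x^2u_{xx}^2+u^ku_{xxx}^2+u^kF''(u)^2u_x^2\le C(n,p)\int u^kP_x^2 .
\]
\end{lemma}

\begin{proof}
Since $P_x=-u_{xxx}+F''u_x$, integration by parts gives
\[
\int u^{k-2}u_x^3P_x=3\int u^{k-2}u_x^2u_{xx}^2+\frac{(k-2)(3-k)}5\int u^{k-4}u_x^6+\int u^{k-2}F''u_x^4 .
\]
The left-hand side is at most $(\int u^kP_x^2)^{1/2}(\int u^{k-4}u_x^6)^{1/2}$. So each of the three nonnegative terms on the right is bounded by $C\int u^kP_x^2$. Next,
\[
\int u^kP_x^2=\int u^ku_{xxx}^2+u^k(F'')^2u_x^2+2u^kF''u_{xx}^2-\tfrac23(u^kF'')''u_x^4 .
\]
As $|(u^kF'')''|\le Cu^{k-2}F''$, the last term has just been estimated.
\end{proof}

\subsection{Energy and entropy estimates}

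\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Put $k=n+\theta\in[n,\frac{n+3}2]$ and $M_0=1+\overline{u_0}$. Mass is conserved. We work on $[0,\tau_\infty)$, and all constants are uniform in $\theta$ and $c_F$.

\emph{Step 1: entropy.} We have $G_\theta''=(1-\theta)u^{\theta-2}$ and
\begin{equation}\label{eq:ibp}
-\int u^{k-2}u_xu_{xxx}=\int u^{k-2}u_{xx}^2+\frac{(k-2)(3-k)}3\int u^{k-4}u_x^4 .
\end{equation}
By \eqref{eq:qv}, the term with $\Cs$ cancels in It\^o's formula, and the term with $S$ has a good sign. Therefore
\begin{equation}\label{eq:ent}
d\int G_\theta(u)+c\,\mathcal I\,dt\le CM_0\,dt+dM^G,
\end{equation}
where
\begin{gather*}
\mathcal I=\int u^{k-2}u_{xx}^2+u^{k-4}u_x^4+u^{k-2}F''u_x^2,\\
dM^G=\frac{1-\theta}{m+\theta-1}\sum_\ell\int\psi_\ell'u^{m+\theta-1}\,dx\,d\beta_\ell .
\end{gather*}
We used $0<k-2<1$. Since also $0<m+\theta-1<1$, we have $d\langle M^G\rangle\le CM_0^2\,dt$.

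\emph{Step 2: energy.} The first variation of $E_\theta$ is $e=u^\theta P-\frac\theta2u^{\theta-1}u_x^2$. Thus $e_x=u^\theta P_x+\theta r$ with
\[
r=u^{\theta-1}u_xF'-2u^{\theta-1}u_xu_{xx}+\tfrac{1-\theta}2u^{\theta-2}u_x^3 .
\]
As $|F'|\le uF''$, Lemma~\ref{lem:bernis} gives $\int u^{n-\theta}r^2\le C\int u^kP_x^2$. Hence there is $\theta_0(n,p)>0$ such that for $\theta\le\theta_0$
\[
\int(u^nP_x)_x\,e=-\int u^kP_x^2-\theta\int u^nP_xr\le-\frac12\int u^kP_x^2 .
\]
Since $F_\theta$ is convex, Young's inequality yields $\int(u^{n-2}u_x)_xe\le C\mathcal I$. With $v_\ell=(\psi_\ell u^m)_x$, the It\^o term is at most
\[
C\sum_\ell\int u^\theta(v_\ell)_x^2+\big(u^{\theta-2}u_x^2+u^\theta F''\big)v_\ell^2\le C\mathcal I+C\int\big(u^k+u^kF''\big).
\]
Here we used \eqref{eq:noise} and $u^{k-2}u_x^2\le u^{k-4}u_x^4+u^k$. Poincar\'e's inequality for $u^{k/4}$ gives $\|u\|_\infty^k\le C(M_0^3+\mathcal I)$. Distinguishing $u\le1$ and $u>1$ gives $u^kF''\le C(F_\theta+c_F)$. Finally, the martingale part $dM^E=-\sum_\ell\int\psi_\ell u^me_x\,dx\,d\beta_\ell$ satisfies
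\[
\frac{d\langle M^E\rangle}{dt}\le\sigma^2\int u^\theta\int u^{n-\theta}e_x^2\le CM_0\int u^kP_x^2 .
\]

\emph{Step 3: conclusion.} Let $V=E_\theta+K\int G_\theta$, with $K$ so large that \eqref{eq:ent} absorbs the multiples of $\mathcal I$ from Step 2. Using Lemma~\ref{lem:bernis} once more, we obtain
\begin{gather*}
dV+c\int\cD_\theta\,dx\,dt\le C(V+c_F+M_0^3)\,dt+dM,\\
d\langle M\rangle\le CM_0^2\Big(1+\int\cD_\theta\Big)dt .
\end{gather*}
Stop the process before $\tau_\infty$ so that all quantities are integrable. By the Burkholder--Davis--Gundy and Young inequalities, for every $\delta>0$,
\[
\E\sup|M|^{\bar p}\le\delta\,\E\Big(\iint\cD_\theta\Big)^{\bar p}+C_\delta\,\E M_0^{2\bar p}.
\]
Absorption, Gronwall's lemma, and monotone convergence prove \eqref{eq:main} with $T\wedge\tau_\infty$ in place of $T$.

Now take $\theta=0$ and restrict to $\mathcal F_0$-measurable events on which the initial quantities are bounded. We find $\sup_{t<T\wedge\tau_\infty}E_0[u(t)]<\infty$ almost surely. As $p\ge2$,
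\[
\int|(\log u)_x|\le\int u_x^2+1+u^{-p}\le C(c_F)(1+E_0[u]).
\]
Together with conservation of mass, this bounds $u$ away from zero. Proposition~\ref{prop:AS} gives $\tau_\infty=\infty$.
\end{proof}

\section{Convergence for vanishing potential}\label{sec:conv}

\begin{proof}[Proof of Theorem~\ref{thm:lim} i)]
For $u^\eps$ and $0<\theta\le\theta_0$, the right-hand side of \eqref{eq:main} is at most $C\theta^{-\bar p}$, uniformly in $\eps$. Put $Z^\eps=\int_0^T\!\int\cD_{\theta_0}[u^\eps]$.

The bound on $(u^\eps)^{1+\theta_0/2}$ in $L^\infty(0,T;H^1)$ controls all moments of $u^\eps$ in $L^\infty(0,T;C^{1/3})$. Since $\theta_0<n$ and $n+\theta_0<4$, the quantities $\|u^\eps\|_\infty$ and $Z^\eps$ control $(u^\eps)^nP^\eps_x$ in $L^2(\ort_T)$ and $u^\eps_x$ in $L^4(\ort_T)$. By the equation and Kolmogorov's criterion, $u^\eps$ is bounded in probability in $C^{1/4}([0,T];H^{-1})$. So the laws of $u^\eps$ are tight in $C(\ort_T)$.

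By Skorokhod's theorem we may assume, along a subsequence and on a new probability space, that $u^\eps$, $Z^\eps$, and the driving Wiener processes $W^\eps$ converge almost surely, with $u^\eps\to u$ uniformly. The limit $W$ is a Wiener process for the augmented filtration generated by $(u,W)$, because independence of increments from the past is preserved under convergence in law.

Fix a point of the probability space at which these convergences hold. Then $u_x^\eps\rightharpoonup u_x$ in $L^4(\ort_T)$. On compact subsets of $\{u>0\}$, the derivatives $u^\eps_{xx}$ and $u^\eps_{xxx}$ converge weakly in $L^2$ to $u_{xx}$ and $u_{xxx}$, and $\eps^p(u^\eps)^{-p-2}\to0$ uniformly. On the remaining set,
\[
\limsup_{\eps\to0}\iint_{\{u<\delta\}}(u^\eps)^n|P_x^\eps|\le C\delta^{(n-\theta_0)/2}\sup_\eps(Z^\eps)^{1/2}.
\]
Hence the deterministic terms converge to those of Definition~\ref{def:sol} ii). The stochastic integrals converge in probability by \cite[Lemma 2.1]{DGT}, which requires convergence in probability of the Wiener processes, uniformly in time, and of the integrands in $L^2(0,T)$.

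Weak lower semicontinuity on compact subsets of $\{u>0\}$ and Fatou's lemma give \eqref{eq:limest}, and thus Definition~\ref{def:sol} i). They also give
\begin{equation}\label{eq:lsc}
\E\int_0^T\!\!\int D[u]\le\liminf_{\eps\to0}\E\int_0^T\!\!\int D[u^\eps]. \qedhere
\end{equation}
\end{proof}

\section{Finite speed of propagation}\label{sec:fsop}

Let $u$ be any weak solution. In this section we fix $\theta=\frac{3-n}2$ and $k=n+\theta$, and constants depend only on $n$, $S$, $L$, and the noise. Integrations by parts are justified by Lemma~\ref{lem:ibp}. We set
\begin{gather*}
\mu_r(t)=\sup_{s\le t}\int_{B_r}u(s),\qquad \nu=\frac{(n-2)(3+\theta)}{5+\theta}\in(0,n-2),\\
\Xi(t,\rho,a)=t\rho^{n-4}\big((a/\rho^2)^n+(a/\rho^2)^\nu\big).
\end{gather*}

\begin{lemma}\label{lem:step}
There is $\gamma=\gamma(n)>0$ such that for $\rho/2\le r<\rho\le L/2$, $0<a'\le a$, and $\Lambda=\rho/(\rho-r)$,
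\[
\PP\big(\mu_r(t)\ge a',\ \mu_\rho(t)<a\big)\le\frac1{a'}\Big(\int_{B_\rho}u_0+C\Lambda^Ca\,\Xi(t,\rho,a)^\gamma\Big).
\]
\end{lemma}

\begin{proof}
We may assume $\Xi=\Xi(t,\rho,a)\le1$ and $\int_{B_\rho}u_0<a$. Let $\tau$ be the minimum of $t$ and the first time at which $\int_{B_\rho}u=a$. We also stop when $\|u\|_\infty$ or the integral in Definition~\ref{def:sol} i) becomes large. This makes all expectations finite, and the extra stopping is removed at the end by monotone convergence.

Choose $\zeta\in C_c^\infty(B_\rho;[0,1])$ with $\zeta=1$ on $B_r$ and $|\zeta^{(j)}|\le C(\Lambda/\rho)^j$. Put $h=a/\rho$, $A=a/\rho^2$, $Y=\|\zeta^4u\|_\infty/h$, and
\[
\cN=\frac1{\rho h^\theta}\,\E\int_0^\tau\!\!\int\zeta^{4k}u^{k-4}u_x^4,\qquad \cY_j=\frac{h^n}{\rho^4}\,\E\int_0^\tau Y^j .
\]
For $0<j<k+3$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\cY_j\le\big(t\rho^{n-4}A^n\big)^{1-\frac j{k+3}}\,\cY_{k+3}^{\frac j{k+3}},\qquad t\rho^{n-4}A^n\le\Xi\le1 .
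\end{equation}

\emph{Step 1: local entropy.} Apply It\^o's formula to $\theta^{-1}\int\phi\,(u+\delta)^\theta$ with $\phi=\zeta^{4k}$. With $b_1=u^n(u+\delta)^{\theta-1}$ and $b_2=u^n(u+\delta)^{\theta-2}$, the fourth-order term contributes
\begin{align*}
\int\phi'b_1u_{xxx}-(1-\theta)\int\phi b_2u_xu_{xxx}
&=(1-\theta)\int\phi\big(b_2u_{xx}^2-\tfrac13b_2''u_x^4\big)\\
&\quad+(1-\theta)\int\phi'\big(b_2u_xu_{xx}-\tfrac13b_2'u_x^3\big)\\
&\quad-\int\big(\phi''b_1+\phi'b_1'u_x\big)u_{xx}.
\end{align*}
We have $|b_i^{(j)}|\le Cu^{k-i-j}$, so we may let $\delta\to0$ by dominated convergence. In the limit, the first term on the right is coercive as in \eqref{eq:ibp}. By Young's inequality, the whole expression is at least
\[
c\int\phi u^{k-4}u_x^4-C(\Lambda/\rho)^4\int\zeta^{4k-4}u^k .
\]
By \eqref{eq:qv}, $S\ge0$, and an integration by parts in the term containing $\phi'$, the remaining drift is at least $-C\int(|\phi''|+\phi)u^{k-2}$. We now use $\zeta^{4k-4}u^k\le(hY)^{k-1}u\one_{B_\rho}$ and Jensen's inequality $\int_{B_\rho}u^s\le2\rho h^s$ for $s=\theta$ and $s=k-2$. Since $t\rho^{n-4}A^{n-2}\le\Xi\le1$, taking expectations gives
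\[
\cN\le C\Lambda^2+C\Lambda^4\cY_{k-1}.
\]
Lemma~\ref{lem:interp} i), applied to $\zeta^4u$, gives $\cY_{k+3}\le C\cN+C\Lambda^4\cY_{k-1}$. By \eqref{eq:holder} and Young's inequality,
\begin{equation}\label{eq:NY}
\cN+\cY_{k+3}\le C\Lambda^C .
\end{equation}

\emph{Step 2: local mass.} Test the equation with $\phi=\zeta^{16}$ and use
\[
\int\phi'u^nu_{xxx}=\frac{n(n-1)}2\int\phi'u^{n-2}u_x^3+\frac{3n}2\int\phi''u^{n-1}u_x^2-\frac1{n+1}\int\phi''''u^{n+1}.
\]
We split
\begin{align*}
u^{n-2}|u_x|^3&=(u^{k-4}u_x^4)^{3/4}(u\cdot u^{n+3-3\theta})^{1/4},\\
u^{n-1}u_x^2&=(u^{k-4}u_x^4)^{1/2}(u\cdot u^{n+1-\theta})^{1/2}.
\end{align*}
The exponent $16\ge4n+4$ supplies the powers of $\zeta$ needed to estimate these factors by $\cN$ and $Y$. The second-order term is a multiple of $\int\phi''u^{n-1}$. The quadratic variation of the martingale grows at rate at most $C(\Lambda/\rho)^2a^2(hY)^{n-2}$. By the H\"older and Burkholder--Davis--Gundy inequalities,
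\begin{multline*}
\frac1a\Big(\E\mu_r(\tau)-\int_{B_\rho}u_0\Big)\le C\Lambda^4\Big(\cN^{3/4}\cY_{n+3-3\theta}^{1/4}+\cN^{1/2}\cY_{n+1-\theta}^{1/2}+\cY_n\\
+A^{-2}\cY_{n-2}+(A^{-2}\cY_{n-2})^{1/2}\Big).
\end{multline*}
All indices are strictly less than $k+3$; for the first one, this uses $\theta>0$. Moreover, with $s=1-\frac{n-2}{k+3}$,
\[
A^{-2}(t\rho^{n-4}A^n)^s=(t\rho^{n-4}A^\nu)^s\le\Xi^s .
\]
By \eqref{eq:holder} and \eqref{eq:NY}, the right-hand side above is therefore at most $C\Lambda^C\Xi^\gamma$. Since $\tau=t$ on $\{\mu_\rho(t)<a\}$, Markov's inequality completes the proof.
\end{proof}

\begin{proposition}\label{prop:fsop}
If in addition $u_0=0$ on $B_\rho$, then
\[
\PP\big(\mu_r(t)>0,\ \mu_\rho(t)<a\big)\le C\Lambda^C\,\Xi(t,\rho,a)^\gamma .
\]
\end{proposition}

\begin{proof}
Let $r_i=r+2^{-i}(\rho-r)$ and $a_i=ab^{-i}$ with $b>1$. On the event in question, there is $i\ge0$ with $\mu_{r_{i+1}}(t)\ge a_{i+1}$ and $\mu_{r_i}(t)<a_i$. By Lemma~\ref{lem:step}, this has probability at most $Cb\,(2^i\Lambda)^Cb^{-i\nu\gamma}\,\Xi(t,\rho,a)^\gamma$. These bounds are summable for $b$ large.
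\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lim} ii)]
We may assume $r\ge\rho/2$. Apply Proposition~\ref{prop:fsop} with $a=1+\int u_0$. By conservation of mass, $\mu_\rho(t)<a$ holds almost surely.
\end{proof}

\section{Failure of the energy estimate for Stratonovich noise}\label{sec:fail}

Throughout this section $S=0$ and $\sigma>0$. Equation \eqref{eq:stfe} is invariant under
\begin{equation}\label{eq:scaling}
u\mapsto\lambda^{-1}u(\lambda x,\lambda^{4-n}t),\qquad \psi_\ell\mapsto\psi_\ell(\lambda x),\qquad\beta_\ell\mapsto\lambda^{(n-4)/2}\beta_\ell(\lambda^{4-n}t).
\end{equation}
This scaling preserves $\sigma$, multiplies $\sigma_1$ by $\lambda$, and divides $\iint D[u]$ by $\lambda$. We first show that a spreading droplet contributes a fixed amount to $\iint D[u]$ at every dyadic height through which it passes. Then we superpose droplets of many sizes.

\subsection{A single droplet}
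Let $\omega(s)=\min\{s,s^{-1/2}\}$.

\begin{proposition}\label{prop:drop}
There are $c_0,C_0,h_0>0$, depending only on $n$ and $\sigma$, with the following property. Let $0<h_*\le h_0$ and $T_*=C_0h_*^{-n}$. Let $u$ be a weak solution on $[0,T_*]$, on a circle of any length. Let $I=(x_-,x_+)$ be an interval and $z(x,t)=\int_{x_-}^xu(y,t)\,dy$. Assume that
\begin{equation}\label{eq:dropdata}
\int_Iu_0=1,\qquad\int_I\min\{z,1-z\}\big|_{t=0}\le2,\qquad\int_I(u_0-\tfrac15)_+\ge\tfrac14 .
\end{equation}
Assume also that, with probability at least $\frac34$, the solution vanishes on a fixed neighbourhood of $\partial I$ throughout $[0,T_*]$. If $\sigma_1$ is sufficiently small in terms of $h_*$ and an upper bound for $|I|$, then
\[
\E X\ge c_0,\qquad\text{where }X=\int_0^{T_*}\!\!\int_I\omega(u/h_*)D[u].
\]
\end{proposition}

\begin{proof}
Below, $\delta>0$ is a small number which will be fixed in terms of $n$ and $\sigma$, and $h_0$ is small in terms of $\delta$. The constants $c$ and $C$ depend only on $n$ and $\sigma$. All computations are made before $u$ enters the given neighbourhood of $\partial I$, so that $\int_Iu=1$.

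We use $dz=u\,dx$ to regard $u$ as a function of $z\in(0,1)$. For a height variable $h>0$, we write
\[
w=h^m,\qquad\chi(z,h)=\one_{\{h<u\}},\qquad\langle\phi_1,\phi_2\rangle=\int_0^1\!\!\int_0^\infty\phi_1\phi_2\,\frac{dh}{h^2}\,dz .
\]

\emph{Step 1: the test function.} Consider the Brownian motion $B=-(m-1)\sum_\ell\psi_\ell(x_-)\beta_\ell$, whose variance is $(m-1)^2\sigma^2t$. Define
\begin{equation}\label{eq:apm}
a_+=\max\Big\{\tfrac12,\max_{s\le t}B_s\Big\}-B,\qquad a_-=B-\min\Big\{-\tfrac12,\min_{s\le t}B_s\Big\},\qquad R=a_++a_- .
\end{equation}
Then $da_\pm=\mp dB+dL_\pm$, where $L_\pm$ increases only when $a_\pm=0$, and $dR=dL_++dL_-$. Let $w_*=h_*^m$ and $R_*=2/w_*$, and let $\tau_*$ be the first time at which $R=R_*$. We consider only $t\le\tau_*\wedge T_*$, so that $1\le R\le R_*$. Put
\[
q_-=z-a_-w,\qquad q_+=1-z-a_+w .
\]
The triangle $\{q_->0,\ q_+>0\}$ describes the N-wave with which we compare $u$.

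Fix a smooth even convex function $\varphi$, strictly convex on $(-1,1)$, with $\varphi(y)=|y|$ for $|y|\ge1$. Fix also a smooth nondecreasing function $\Theta$ with $\Theta(s)=s$ for $s\ge-20$ which is constant for $s\le-25$. Define
\begin{gather*}
\eta=\delta(w_*+w)^{1/(2n)},\qquad\kappa=1+\frac1{10}\frac{w_*}{w_*+w},\qquad y=\frac{q_--q_+}{2\eta},\\
q=\frac{q_-+q_+}2-\eta\varphi(y),\qquad\Psi=\Theta(\kappa q).
\end{gather*}
Thus $\min q_\pm-\eta\le q\le\min q_\pm\le\frac12(1-Rw)$, and $q=\min q_\pm$ if $|y|\ge1$. In particular, $\Psi\le0$ at $z=0,1$, and $\Psi$ is constant where $Rw\ge51$. In the complementary region,
\begin{equation}\label{eq:eta}
\eta\le C\delta R^{-1/(2n)} .
\end{equation}
For small $\delta$, we have $0\le\Psi|_{h=0}\le2\min\{z,1-z\}$.

Let $\alpha=\frac12(1-\varphi'(y))\in[0,1]$, $\varphi_0=\varphi-y\varphi'\ge0$, and $\vartheta=-w\kappa'/\kappa\in[0,\frac1{10}]$. Set
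\[
\bar a=\alpha a_-+(1-\alpha)a_+,\qquad\bar z=\alpha z+(1-\alpha)(1-z).
\]
Then $q=\bar z-\bar aw-\eta\varphi_0$ and $\partial_wq=-\bar a-\eta'\varphi_0$. Hence
\[
g:=-w\partial_w\Psi=\Theta'\kappa\big[(1-\vartheta)\bar aw+\vartheta\bar z+(w\eta'-\vartheta\eta)\varphi_0\big].
\]
We have $\vartheta\le\frac1{10}\frac w{w_*+w}\le w\eta'/\eta$, and so $g\ge0$. If $2h_*\le h\le4h_*$, then $Rw\le16$, $\Theta'=1$, and $\vartheta\ge c$. Therefore
\begin{equation}\label{eq:glow}
g\ge c\big(\min a_\pm/R_*+\min\{z,1-z\}\big)\qquad\text{for }2h_*\le h\le4h_* .
\end{equation}
As a function of $(q_-,q_+,\eta)$, $q$ has derivatives of order $j$ bounded by $C\eta^{1-j}$. Where $Rw\le51$, each application of $w\partial_w$ to $q_\pm$, $\log\eta$, or $\kappa$ gives a term bounded by $C\min\{1,w/w_*\}$. Consequently, for $i+j\le2$,
\begin{equation}\label{eq:gder}
\begin{gathered}
|(w\partial_w)^i\partial_z^jg|\le Cb,\qquad|\Psi_z|\le C\one_{\{Rw\le51\}},\\
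b:=\eta^{-2}\min\{1,w/w_*\}\one_{\{Rw\le51\}}\le\delta^{-2}h_*^{-1/2}\omega(h/h_*).
\end{gathered}
\end{equation}

\emph{Step 2: the relative entropy.} Regarding $\Psi$ as a function of $(z,h)$, let
\begin{gather*}
H(z,u)=u\int_u^\infty\Psi(z,h)\frac{dh}{h^2},\qquad H(z,0)=\Psi(z,0),\\
\cH=\int_IH(z,u)\,dx+\langle1,\Psi_-\rangle .
\end{gather*}
For small $Rw$, we have $\Psi_-\le CRw$, and $\Psi_-$ is supported in a $z$-set of measure $Rw$. So $\cH$ is finite, and
\begin{equation}\label{eq:Hpos}
\cH=\int_{I\cap\{u=0\}}\Psi(z,0)\,dx+\langle1-\chi,\Psi_+\rangle+\langle\chi,\Psi_-\rangle\ge\langle\chi,\Psi_-\rangle .
\end{equation}
Since $\Psi$ is nonincreasing in $h$, we have $H(z,u)\le\Psi(z,0)$. With \eqref{eq:dropdata} and $R(0)=1$, this gives $\cH(0)\le C$.

Note that $H-uH_u=\Psi$, that $H_u=\int_u^\infty\Psi_hh^{-1}dh$ is bounded, and that $H_{uu}=O(u^{m-2})$. All derivatives of $H$ vanish for large $u$. The mass coordinate satisfies
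\[
dz=\big(-u^nu_{xxx}+\tfrac{\sigma^2}2(f')^2u_x\big)dt+\sum_\ell\psi_\ell f\,d\beta_\ell .
\]
First keep $a_\pm$ frozen. Apply It\^o's formula to $\int_IH(z,u+\eps)$ and let $\eps\to0$. The terms $H_{uu}(f')^2u_x^2$ cancel, and the others converge by dominated convergence and Definition~\ref{def:sol} i). We obtain
\begin{multline*}
d\int_IH=\Big(-\int_Iu^{n-1}u_{xxx}\,\partial_x[\Psi(z,u)]+\frac{\sigma^2}2\cA_2+\frac{\sigma_1^2}2\int_IH_{uu}f^2\Big)dt+\sum_\ell\cA[\psi_\ell]\,d\beta_\ell,
\end{multline*}
where
\begin{align*}
\cA[\phi]&=\int_I\phi fH_z+(\phi f)_xH_u,\\
\cA_2&=\int_If^2H_{zz}+\big((f')^2H_z-u(f')^2H_{uz}+2ff'H_{uz}\big)u_x .
\end{align*}
To evaluate these terms we use the identities
\[
\int_I\Phi(z,u)\,dx=\iint\chi\,\partial_h\Big(\frac\Phi h\Big)dh\,dz,\qquad\int_I\Phi(z,u)u_x\,dx=-\iint\chi\,\Phi_z\,dh\,dz .
\]
The first holds if $\Phi/h\to0$ as $h\to0$. The second follows by differentiating $\int_0^u\Phi(z,h)\,dh$ in $x$. Together with $H-hH_u=\Psi$, they give
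\[
\cA[1]=(m-1)\langle\chi,w\Psi_z\rangle,\qquad\cA_2=-(m-1)^2\langle\chi,w^2\Psi_{zz}\rangle .
\]
One integration by parts shows $|\cA[\phi]|\le C(h_*,\delta,|I|)\big(\|\phi\|_{L^\infty(I)}+\|\phi'\|_{L^1(I)}\big)$. The same holds with $H$ replaced by $\partial_{a_\pm}H$. Moreover, $\sum_\ell\|\psi_\ell'\|_{L^1(I)}^2\le|I|^2\sigma_1^2$. Hence, for $\sigma_1\le1$, the term with $\sigma_1^2$ and all contributions of $\psi_\ell-\psi_\ell(x_-)$, including their covariation with $B$, form a remainder $\cR_1$ with
\[
\E\sup_t|\cR_1|\le C(h_*,\delta,|I|)\,\sigma_1 .
\]
Apart from this remainder and the fourth-order term, we are left with
\begin{equation}\label{eq:frozen}
-\langle\chi,w\Psi_z\rangle\,dB-\tfrac12\langle\chi,w^2\Psi_{zz}\rangle\,d\langle B\rangle .
\end{equation}

Now let $a_\pm$ vary, and put $\bar\chi=\one_{\{\Psi>0\}}$. The set $\{\Psi=0\}$ is a null set, and
\[
\partial_{a_\pm}\cH=\langle\bar\chi-\chi,\partial_{a_\pm}\Psi\rangle .
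\]
For $\partial_B=\partial_{a_-}-\partial_{a_+}$ we have $\partial_B\Psi=-w\Psi_z$. Also $\langle\bar\chi,w\Psi_z\rangle=\langle1,w(\Psi_+)_z\rangle=0$, because $\Psi_+$ vanishes at $z=0,1$. Therefore
\[
\partial_B\cH=\langle\chi,w\Psi_z\rangle,\qquad\partial_B^2\cH=-\langle\chi,w^2\Psi_{zz}\rangle .
\]
In particular, $\langle1,\Psi_-\rangle$ is the sum of a smooth function of $a_\pm$ and a $C^1$ function of $R$, so It\^o's formula applies.

The term $\partial_B\cH\,dB$ cancels the martingale in \eqref{eq:frozen}. The covariation between that martingale and $a_\pm$ contributes $\langle\chi,w^2\Psi_{zz}\rangle\,d\langle B\rangle$. So the coefficients of $\langle\chi,w^2\Psi_{zz}\rangle\,d\langle B\rangle$ add up to $-\frac12+1-\frac12=0$. We arrive at
\begin{equation}\label{eq:dH}
d\cH=\int_I\big(m\,u^{n-2}g\,u_x-u^n\Psi_z\big)u_{xxx}\,dx\,dt+\sum_\pm\langle\bar\chi-\chi,\partial_{a_\pm}\Psi\rangle\,dL_\pm+d\cR_1 .
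\end{equation}

\emph{Step 3: estimate of $\cH$.} Suppose $a_+=0$. Since $\partial_{a_+}\Psi=-\Theta'\kappa w(1-\alpha)\le0$, the coefficient of $dL_+$ is at most $\langle1-\bar\chi,|\partial_{a_+}\Psi|\rangle$. This integrand vanishes if $y\le-1$, as then $\alpha=1$. It also vanishes if $y\ge1$, as then $q=q_+=1-z>0$. On its support we thus have $|y|<1$ and $q\le0$. This forces $|q_\pm|\le3\eta$, hence $1-z\le3\eta$ and $|1-Rw|\le6\eta$. By \eqref{eq:eta} and $wh^{-2}dh=dw/(mh)$, the coefficient is at most
\[
C\delta^2R^{-1/n}R^{1/m-1}=C\delta^2R^{1/n-1}.
\]
The case $a_-=0$ is symmetric. After integration in $R$, the reflection terms contribute at most $C\delta^2R_*^{1/n}\le C\delta^2h_*^{-1/2}$.

For $K(z,u)=u^{n-2}g$, integration by parts gives
\[
\int_IKu_xu_{xxx}=\int_I-Ku_{xx}^2+\tfrac13K_{uu}u_x^4+\big(\tfrac56uK_{uz}+\tfrac12K_z\big)u_x^3+\tfrac12u^2K_{zz}u_x^2 .
\]
By \eqref{eq:gder} and Young's inequality, the integral in \eqref{eq:dH} is therefore at most
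\[
-m\int_Ig\,u^{n-2}u_{xx}^2+C\int_IbD[u]+C\int_Ib\,u^{n+4}+C\int_{I\cap\{b>0\}}u^n/b .
\]
Where $b>0$, we have $w_*+w\le C/R$, and so
\[
b\,u^{n+4}\le C\delta^{-2}R^{-2-5/n}\,u,\qquad u^n/b\le C\delta^2R^{-2+1/n}\,u .
\]
Recall that $\int_Iu=1$.

Put $r=h_*^{1/2}$. By Lemma~\ref{lem:BM} and Markov's inequality, the following bounds hold simultaneously with probability at least $\frac78$, for suitable $C_0$ and $C$:
\begin{equation}\label{eq:good}
\begin{gathered}
\tau_*\le T_*,\qquad\int_0^{\tau_*}R^{-2+1/n}dt\le Ch_*^{-1/2},\qquad\int_0^{\tau_*}R^{-2-5/n}dt\le C,\\
\big|\{t\le\tau_*:\min a_\pm\le rR_*\}\big|\le Crh_*^{-n}.
\end{gathered}
\end{equation}
If $\sigma_1$ is small, then with probability at least $\frac78$ both $\cR_1$ and the remainder $\cR_2$ of Step 4 stay below $\frac1{16}$ in modulus. We intersect these events with the event that $u$ vanishes near $\partial I$. The result $\Omega_*$ has probability at least $\frac12$.

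We claim that $X>\delta^4$ on $\Omega_*$. This proves the proposition with $c_0=\delta^4/2$. Suppose that $X\le\delta^4$ at some point of $\Omega_*$. For $h_*\le\delta^8$, the estimates above yield
\begin{equation}\label{eq:Hbound}
\begin{aligned}
\cH(\tau_*)+m\int_0^{\tau_*}\!\!\int_Ig\,u^{n-2}u_{xx}^2&\le C\delta^{-2}+Ch_*^{-1/2}(\delta^2+\delta^{-2}X)\\
&\le C\delta^2h_*^{-1/2}.
\end{aligned}
\end{equation}

\emph{Step 4: a lower bound for the entropy dissipation.} Choose a smooth convex $G$ which vanishes near $0$, such that $G''$ is supported in $(2h_*,4h_*)$, $\int G''=1$, and $|G^{(j)}|\le Ch_*^{1-j}$ for $j=2,3,4$. Then
\[
(u-4h_*)_+\le G(u)\le u\one_{\{u>2h_*\}},
\]
and $\int_IG(u_0)\ge\frac14$ by \eqref{eq:dropdata}. At time $\tau_*$ we have $\Psi\le-\frac12$ for $h\ge h_*$. So \eqref{eq:Hpos} and \eqref{eq:Hbound} give
\[
\int_IG(u(\tau_*))\le4h_*\cH(\tau_*)\le\tfrac1{16}.
\]
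By \eqref{eq:qv} and It\^o's formula,
\begin{gather*}
d\int_IG(u)=\int_I\big(-G''u^nu_{xx}^2+\tfrac13(G''u^n)''u_x^4\big)dx\,dt+d\cR_2,\\
d\cR_2=\frac{\sigma_1^2}2\int_IG''u^n\,dx\,dt+\sum_\ell\int_I\psi_\ell'\Big(\int_0^uG''f\Big)dx\,d\beta_\ell .
\end{gather*}
The remainder $\cR_2$ satisfies the same bound as $\cR_1$. With $\cL=\{(x,t)\in I\times[0,\tau_*]:2h_*\le u\le4h_*\}$, we infer $\frac18\le Ch_*(\iint_\cL u^{n-2}u_{xx}^2+X)$. For small $h_*$ this means
\begin{equation}\label{eq:lower}
\iint_\cL u^{n-2}u_{xx}^2\ge\frac c{h_*}.
\end{equation}

\emph{Step 5: the dissipation is too concentrated.} Let $\cL'$ be the subset of $\cL$ on which $\min a_\pm\le rR_*$ and $\min\{z,1-z\}\le r$. By \eqref{eq:glow} and \eqref{eq:Hbound},
\[
\iint_{\cL\setminus\cL'}u^{n-2}u_{xx}^2\le\frac{C\delta^2h_*^{-1/2}}r=\frac{C\delta^2}{h_*}.
\]
Each time slice of $\cL'$ carries mass at most $2r$, and so has length at most $r/h_*$. By \eqref{eq:good}, $|\cL'|\le Cr^2h_*^{-n-1}=Ch_*^{-n}$. H\"older's inequality and Lemma~\ref{lem:interp} ii) give
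\[
\iint_{\cL'}u^{n-2}u_{xx}^2\le\Big(\iint_\cL u^{n-\frac43}|u_{xx}|^{\frac83}\Big)^{\frac34}\Big(\iint_{\cL'}u^{n-4}\Big)^{\frac14}\le\frac{CX^{3/4}}{h_*}\le\frac{C\delta^3}{h_*}.
\]
For $\delta$ small in terms of $n$ and $\sigma$, the last two estimates contradict \eqref{eq:lower}.
\end{proof}

\subsection{Superposition of droplets and proof of Theorem~\ref{thm:fail}}
The next lemma keeps the droplets apart.

\begin{lemma}\label{lem:iso}
For every $T'>0$ there is $N_0$ such that the following holds for $N\ge N_0$ and all sufficiently small $\lambda$. Suppose that $u_0(x)\le|x-x_0|$ on $\ort$, that $u_0\le\lambda N^{-2}$ on $B_{N\lambda/4}(x_0)$, and that $u_0=0$ on $B_\lambda(x_0)$. Then every weak solution on $[0,T'\lambda^{4-n}]$ vanishes on $B_{\lambda/2}(x_0)\times[0,T'\lambda^{4-n}]$ with probability at least $\frac78$.
\end{lemma}

\begin{proof}
Let $t=T'\lambda^{4-n}$ and $\epsilon\in(0,1)$. Put $\rho_j=2^j\lambda$ and $a_j=\epsilon2^{j/10}\rho_j^2$ for $0\le j\le J$, where $\rho_J\in(L/4,L/2]$. For small $\lambda$ we have $a_J>\int u_0$, so $\mu_{\rho_J}(t)<a_J$. Moreover,
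\[
\Xi(t,\rho_j,a_j)\le2T'\epsilon^\nu2^{-j/2}.
\]
The ratio $a_j^{-1}\int_{B_{\rho_{j+1}}}u_0$ is at most $4\epsilon^{-1}2^{-j/10}$ for all $j$. It is at most $4\epsilon^{-1}N^{-2}2^{-j}$ if $2^{j+1}\le N/4$. Summing Lemma~\ref{lem:step} over the pairs $(\rho_j,\rho_{j+1})$ and adding Proposition~\ref{prop:fsop} for $(\lambda/2,\lambda)$, we get
\[
\PP(\mu_{\lambda/2}(t)>0)\le C(T'\epsilon^\nu)^\gamma+C\epsilon^{-1}N^{-1/10}.
\]
Choose first $\epsilon$ small and then $N_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
\emph{Step 1: the initial datum.} For $K\in\mathbb N$, let $T'(K)=2C_0(2^{-K}h_0)^{-n}$. There are pairs of integers $(K_i,N_i)_{i\ge1}$ such that $N_i\ge N_0(T'(K_i))$ and
\[
\sum_i\frac1{N_i}\le\frac1{24},\qquad\sum_i\frac{K_i}{N_i}=\infty .
\]
Indeed, for each $j\ge1$ choose a large integer $N_j'$ and repeat the pair $(2^j,\,24\cdot2^jN_j')$ exactly $N_j'$ times.

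We choose scales $\lambda_i$ and reserved sets $Z_i$ inductively, starting from $Z_0=\emptyset$. Each $Z_i$ will be a finite union of intervals with $|Z_i|\le6L\sum_{j\le i}N_j^{-1}\le L/4$. Partition $\ort$ into intervals of length $N_i\lambda_i$. Those at distance at least $N_i\lambda_i$ from $Z_{i-1}$ are the \emph{cells} of generation $i$. For small $\lambda_i$ there are at least $L/(2N_i\lambda_i)$ of them.

At the centre $x_I$ of each cell $I$, place the tent $(\lambda_i-|x-x_I|)_+$. We obtain $Z_i$ by adding to $Z_{i-1}$ the supports of these tents and the $\lambda_i$-neighbourhoods of the endpoints of the cells. We take $\lambda_i$ small enough for Lemma~\ref{lem:iso}, and so small that
\[
T'(K_i)\lambda_i^{4-n}\le1/i,\qquad\lambda_i\le\lambda_{i-1}\min\{N_{i-1}^{-2},2^{-K_{i-1}-2}\}.
\]
We also require that $2\lambda_i\sigma_1$ satisfies the smallness condition of Proposition~\ref{prop:drop} for $|I|\le N_i$ and $h_*=2^{-j}h_0$, $1\le j\le K_i$.

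Let $u_0$ be the sum of all tents. Their supports are disjoint, so $u_0$ is nonnegative and $1$-Lipschitz.

\emph{Step 2: weak solutions.} Let $u$ be a weak solution on $[0,T]$, and let $I$ be a cell of generation $i\ge1/T$. Both endpoints of $I$ satisfy the assumptions of Lemma~\ref{lem:iso}. So with probability at least $\frac34$, the solution vanishes near $\partial I$ up to time $T'(K_i)\lambda_i^{4-n}$.

The later generations have total mass at most $\lambda_i^2/N_i$ in $I$. Hence $\lambda_I:=(\int_Iu_0)^{1/2}$ lies in $[\lambda_i,\sqrt2\lambda_i]$, and at $t=0$
\[
\int_I\min\{z,\lambda_I^2-z\}\le\lambda_i\lambda_I^2+\lambda_i^3\le2\lambda_I^3 .
\]
After the scaling \eqref{eq:scaling} with $\lambda=\lambda_I$, the central tent has slope $1$ and height at least $2^{-1/2}$. Thus \eqref{eq:dropdata} holds. Proposition~\ref{prop:drop} gives
\[
\E\int_0^T\!\!\int_I\omega\Big(\frac u{2^{-j}h_0\lambda_I}\Big)D[u]\ge c_0\lambda_i\qquad\text{for }1\le j\le K_i .
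\]
Almost every $x$ lies in at most one cell of each generation. The heights $2^{-j}h_0\lambda_I$ belonging to these cells differ from one another by factors of at least $2$. So the corresponding weights $\omega$ have a bounded sum. Summing over $j$, $I$, and $i$ yields
\[
C\,\E\int_0^T\!\!\int D[u]\ge\frac{c_0L}2\sum_{i\ge1/T}\frac{K_i}{N_i}=\infty .
\]

\emph{Step 3: positive solutions.} Write $v=u^\eps$ and $f=f(v)$. By \eqref{eq:noise}, the sum of the It\^o term and the Stratonovich correction in $dE_0[v]$ equals
\[
\int\frac{\sigma^2}2f''(v)^2v_x^4+3\sigma_1^2f_x^2+\frac{\sigma_2^2}2f^2+\frac{\sigma_1^2}2F''f^2 .
\]
The stochastic integral is a martingale by \eqref{eq:main}. Hence
\[
\E\bigg[E_0[v(T)]+\int_0^T\!\!\int v^nP_x^2\bigg]\ge\frac{(n-2)^2}4\Cs\,\E\int_0^T\!\!\int v^{n-4}v_x^4 .
\]
If the left-hand side were bounded along a sequence $\eps\to0$, then by Lemma~\ref{lem:bernis} so would be $\E\int_0^T\!\int D[u^\eps]$. Theorem~\ref{thm:lim} i) and \eqref{eq:lsc} would then give a weak solution contradicting Step 2. This proves \eqref{eq:fail}.
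\end{proof}

\appendix
\section{Auxiliary results}

\begin{lemma}\label{lem:ibp}
Let $0\le u\in W^{1,4}(\ort)$ and $\Phi\in W^{1,1}_{loc}(\{u>0\})$. If $\Phi_x$ and $\Phi u_x/u$ are integrable on $\{u>0\}$, then $\int_{\{u>0\}}\Phi_x=0$.
\end{lemma}

\begin{proof}
Let $\xi$ be smooth, with $\xi=0$ on $[0,1]$ and $\xi=1$ on $[2,\infty)$. Then
\[
\Big|\int\xi(u/\delta)\Phi_x\Big|\le C\int_{\{\delta<u<2\delta\}}\frac{|\Phi u_x|}u\to0\qquad\text{as }\delta\to0. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:interp}
\begin{itemize}
\item[i)] If $V\ge0$ vanishes somewhere and $V^{k/4}\in W^{1,4}(\ort)$, then
\[
\|V\|_\infty^{k+3}\le C\|V\|_{L^1}^3\int|(V^{k/4})_x|^4 .
\]
\item[ii)] Let $u\ge0$ be continuous, vanish near $\partial I$, and belong to $H^3_{loc}(\{u>0\})$. Then for $h>0$,
\[
\int_{I\cap\{2h\le u\le4h\}}u^{n-4/3}|u_{xx}|^{8/3}\le C\int_{I\cap\{h\le u\le5h\}}D[u].
\]
\end{itemize}
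\end{lemma}

\begin{proof}
i) The function $V$ drops from $\|V\|_\infty$ to $\frac12\|V\|_\infty$ within a distance $2\|V\|_{L^1}/\|V\|_\infty$. Apply H\"older's inequality to $(V^{k/4})_x$ on this interval.

ii) Let $\xi=\xi(u)$ be a cut-off which equals $1$ on $[2h,4h]$, is supported in $[h,5h]$, and satisfies $|\xi'|\le C/h$. Integration by parts gives
\[
\int_I\xi^6|u_{xx}|^{8/3}\le C\int_I\xi^6|u_x||u_{xx}|^{2/3}|u_{xxx}|+h^{-1}\xi^5u_x^2|u_{xx}|^{5/3}.
\]
By Young's inequality, the left-hand side is at most
\[
C\int_{I\cap\{h\le u\le5h\}}|u_xu_{xxx}|^{4/3}+h^{-8/3}|u_x|^{16/3}.
\]
Multiply by $h^{n-4/3}$. The claim follows from $|u_x|^{16/3}\le u_x^4+u_x^6$ and
\[
h^{n-4/3}|u_xu_{xxx}|^{4/3}=(h^{n-4}u_x^4)^{1/3}(h^nu_{xxx}^2)^{2/3}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:BM}
Let $a_\pm$ and $R$ be as in \eqref{eq:apm}, and let $\tau_\varrho$ be the first time at which $R=\varrho\ge1$. For $0<s\le\varrho$,
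\begin{gather*}
\E\big|\{t\le\tau_\varrho:\min a_\pm\le s\}\big|\le Cs\varrho,\qquad\E\tau_\varrho\le C\varrho^2,\\
\E\int_0^{\tau_\varrho}R^{-2+1/n}dt\le C\varrho^{1/n},\qquad\E\int_0^\infty R^{-2-5/n}dt\le C .
\end{gather*}
\end{lemma}

\begin{proof}
Apply It\^o's formula to $\phi(a_\pm)$, where $\phi(0)=\phi'(0)=0$ and $\phi''=\one_{[0,s]}$. Up to time $\tau_\varrho$ we have $a_\pm\le\varrho$, and so $\phi(a_\pm)\le s\varrho$. This proves the first bound, and $s=\varrho$ gives the second. The last two follow by decomposing the range of $R$ dyadically.
\end{proof}

\end{document}
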